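\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainthm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Power savings from a sparse regularity lemma]{Zarankiewicz power savings from a polynomial sparse regularity lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A $K_{d,t}$-free graph has $O(n^{2-1/d})$ edges, and this is sharp for large $t$. We show that, for $d\geq5$, the exponent drops once we also forbid the subdivision of any fixed $d$-uniform hypergraph whose edges pairwise share fewer than $d/2$ vertices, even with $d-4$ apex vertices added. For these subdivisions, this proves a conjecture of Conlon and Lee in $K_{d,t}$-free host graphs. The main tool is a new regularity lemma with polynomial bounds: in every bipartite graph with roughly the random number of copies of $K_{2,4}$ and $K_{4,2}$, the codegree matrix is polynomially close to a matrix of small rank.
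\end{abstract}
\maketitle

\section{Introduction}
The theorem of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST} says that an $n$-vertex graph with no copy of $K_{d,t}$ has $O_{d,t}(n^{2-1/d})$ edges. Norm graphs attain this bound when $t>(d-1)!$ \cite{ARS}, so one would like to know which further restrictions lower the exponent. Fox, Pach, Sheffer, Suk, and Zahl \cite{FPSSZ} proved Zarankiewicz bounds for semialgebraic graphs that depend on the dimension instead. Tong \cite{Tong} derived bounds of the same shape from the distal regularity lemma, and asked which other regularity lemmas lead to improved Zarankiewicz bounds.

When the restriction is purely combinatorial, the general results at the critical exponent $2-1/d$ save only a factor of $o(1)$.

\begin{theorem}[Sudakov--Tomon \cite{ST}]\label{st}
Let $d\geq2$, and let $H$ be a $K_{d,d}$-free bipartite graph in which all vertices on one side have degree at most $d$. Then $H$-free graphs on $n$ vertices have $o(n^{2-1/d})$ edges.
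\end{theorem}

\begin{theorem}[Janzer--Pohoata \cite{JP}]\label{jp}
Let $u\geq d\geq3$. Then $K_{u,u}$-free bipartite graphs of VC-dimension at most $d$, with $n$ vertices in each class, have $o(n^{2-1/d})$ edges.
\end{theorem}

Both proofs use the hypergraph removal lemma, whose bounds are very weak. Conlon and Lee \cite{CL} conjectured a power saving in the setting of Theorem \ref{st} and proved it for $d=2$. Janzer and Pohoata conjectured a power saving in Theorem \ref{jp}.

The basic examples for the first conjecture are \emph{subdivisions}, that is, incidence graphs of $d$-uniform hypergraphs (henceforth, \emph{$d$-graphs}). Conlon, Janzer, and Lee \cite{CJL} proved the $o(n^{2-1/d})$ bound for subdivisions of linear $d$-graphs. For $d\geq3$, the published power savings include subdivisions of $d$-partite $d$-graphs \cite{ST}, hypercubes, and bipartite Kneser graphs \cite{JS}. We obtain a power saving in $K_{d,t}$-free host graphs for a class of graphs $H$ defined only by intersection sizes.

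\begin{mainthm*}
Let $d\geq5$, and let $H$ be a bipartite graph with classes $P$ and $Q$. Suppose that
\begin{enumerate}[(i)]
\item at most $d-4$ vertices of $Q$ have degree greater than $d$; and
\item any two vertices of $Q$ of degree exactly $d$ have fewer than $d/2$ common neighbours.
\end{enumerate}
Then there is $\varepsilon=\varepsilon(d,H)>0$ such that, for all sufficiently large $n$, every graph with $n$ vertices and at least $n^{2-1/d-\varepsilon}$ edges contains $H$ or $K_{d,\lceil n^\varepsilon\rceil}$.

In particular, for every $t$, a graph containing neither $H$ nor $K_{d,t}$ has $O_{d,H,t}(n^{2-1/d-\varepsilon})$ edges.
\end{mainthm*}

For example, $H$ may be the subdivision of any Steiner system $S(s+1,d,m)$ with $s<d/2$, together with $d-4$ vertices joined to all $m$ points. There is no restriction on the chromatic number of the $d$-graph, on its degrees, or on the number of its edges through a pair of vertices. The saving must depend on $H$: for these examples with $s\geq1$, the deletion method gives lower bounds with exponents tending to $2-1/d$ as $m,t\to\infty$.

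We replace the removal lemma by the following regularity lemma. Like the distal regularity lemma, it has polynomial bounds. Its error is small relative to the density of the graph, and it requires no definability.

\begin{theorem}\label{introreg}
For every $\gamma>0$ there is $\eta>0$ such that the following holds for all sufficiently large $n$. Let $G$ be a bipartite graph with classes $A,B$ of size at most $n$ and density $\rho\geq1/n$, in which $K_{2,4}$ and $K_{4,2}$ have homomorphism density at most $n^\eta\rho^8$. Then there is a matrix $L$ of rank at most $n^\gamma$ such that
\[\frac1{|A|^2}\sum_{x,y\in A}\left(\frac{|N(x)\cap N(y)|}{\rho^2|B|}-L(x,y)\right)^2\leq n^{-\eta}.\]
\end{theorem}

We prove a stronger version, Theorem \ref{reg}, which allows arbitrary signs on the edges. In that version, $4$ cannot be replaced by $3$.

\subsection{Related work and limitations}
Theorem \ref{introreg} resembles Tao's algebraic regularity lemma \cite{Tao}, which controls codegrees in dense graphs definable over finite fields. Regularity methods for sparse graphs have been developed in pseudorandom hosts \cite{CFZ} and in graphs with few $4$-cycles \cite{CFSZ}; see \cite{SSTZ} for what can fail when one assumes only bounded subgraph densities. Our use of entrywise powers of a low-rank matrix goes back to the absolute bound of Delsarte, Goethals, and Seidel \cite{DGS} and to Alon \cite{Alon}. We also use the box norms of Gowers \cite{Gowers}.

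We do not settle either of the two conjectures. The Conlon--Lee conjecture allows arbitrary host graphs and arbitrary intersections. The Janzer--Pohoata conjecture calls for one apex over a $d$-graph whose edges meet in $d-1$ vertices.

\begin{question}
Can the alternative $K_{d,\lceil n^\varepsilon\rceil}$ be removed from the Main Theorem? Can `fewer than $d/2$' be replaced by `fewer than $d$'?
\end{question}

\subsection{Structure of the paper}
Section \ref{secreg} proves the regularity lemma. Section \ref{sectame} turns it into a counting lemma for $K_{d,t}$-free graphs, and Section \ref{secmain} deduces the Main Theorem. Section \ref{secscope} shows that the regularity lemma also applies under a bound on the shatter function, and gives the counterexample with $3$ in place of $4$.

\subsection{Notation and basic definitions}
\subsubsection{Asymptotics}
All graphs and functions depend on a parameter $n$ tending to infinity along some sequence. The integers $d,m,p,\alpha$, the forbidden graphs, and the exponents $\beta,\gamma,\eta,\theta,\kappa$ are fixed.

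Write $a\lesssim b$ if $a\leq n^{o(1)}b$, uniformly in any vertices involved. Call $a$ \emph{negligible} if there is $\eta>0$ with $|a|\leq n^{-\eta}$ for all large $n$, and write $a\approx b$ if $a-b$ is negligible. A quantity that is negligible for every sequence of choices is negligible uniformly in those choices, since we may make a nearly worst choice for each $n$.

\subsubsection{Kernels}
All measure spaces are finite and have total mass $\lesssim1$. Thus $\|f\|_r\lesssim\|f\|_{r'}$ for $r\leq r'$.

A kernel $M:A\times B\to\R$ is also an operator $L^2(B)\to L^2(A)$, with adjoint $M^*$. We write $\|M\|_r$ for its $L^r$ norm as a function and $\|M\|_{S_r}$ for the $\ell^r$ norm of its singular values. The latter norms satisfy H\"older's inequality, and
\[\|M\|_2=\|M\|_{S_2},\qquad \|MM^*\|_2=\|M^*M\|_2=\|M\|_{S_4}^2.\]
Let $M_\gamma$ be the part of the singular value decomposition of $M$ with singular values greater than $n^{-\gamma}$.

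The entrywise $k$th power of $M$ is $M^{\circ k}$. By the Schur product theorem, if $0\preceq M\preceq M'$ in the positive semidefinite order, then $0\preceq M^{\circ k}\preceq (M')^{\circ k}$.

\subsubsection{Box norms}
For $s\geq2$ and $f:A^s\to\R$, let
\[\|f\|_\square^{2^s}:=\int_{x^0,x^1\in A^s}\ \prod_{\omega\in\{0,1\}^s}f(x_1^{\omega_1},\dots,x_s^{\omega_s}).\]
If $|f_i|\leq1$ and $f_i$ does not depend on $x_i$, then $s$ applications of Cauchy--Schwarz give
\begin{equation}\label{gcs}
\Big|\int f f_1\cdots f_s\Big|\lesssim\|f\|_\square.
\end{equation}

\section{The regularity lemma}\label{secreg}
\begin{theorem}\label{reg}
Let $g:A\times B\to[0,n]$ satisfy $\|gg^*\|_4\lesssim1$ and $\|g^*g\|_4\lesssim1$, and let $\gamma>0$. Then, uniformly over all kernels $M$ with $|M|\leq g$,
\[\operatorname{rank}M_\gamma\lesssim n^{4\gamma},\qquad\|M_\gamma\|_2\lesssim n^\gamma,\qquad\text{and $\|M-M_\gamma\|_{S_4}$ is negligible.}\]
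\end{theorem}

The idea is that many singular values of size $\sigma$ yield a low-rank function that is large on the edges. Its entrywise square forces $g$ to have many singular values at a much smaller scale, and this cannot continue indefinitely.

\begin{proof}
We have $\|M\|_{S_4}^2=\|MM^*\|_2\leq\|gg^*\|_2\lesssim1$. This gives the first two assertions, and also $\int g\lesssim1$.

Call $\gamma$ \emph{good} if the third assertion holds. Every $\gamma\geq1$ is good, because then
\[\|M-M_\gamma\|_{S_4}^4\leq n^{-2}\|M\|_2^2\leq n^{-1}\int g\lesssim n^{-1}.\]
It therefore suffices to show that $\gamma$ is good whenever $\beta:=3\gamma/2$ is good.

Write $M=\sum_i\sigma_i\,u_i\otimes v_i$ for the singular value decomposition. For $\sigma\leq n^{-\gamma}$, let $I:=\{i:\sigma/2<\sigma_i\leq\sigma\}$ and $\mu:=|I|\sigma^4\lesssim1$. The interval $(n^{-\beta},n^{-\gamma}]$ is covered by $O(\log n)$ such ranges, so we need only show that $\mu$ is uniformly negligible.

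Define vectors $e_x:=(\sigma_iu_i(x))_{i\in I}$ and $f_b:=(\sigma_iv_i(b))_{i\in I}$, and let $J(x,b):=\ip{e_x}{f_b}$. The kernel $\ip{e_x}{e_{x'}}$ lies between $0$ and $MM^*$ in the semidefinite order. Hence
\[\Big\|\int_x e_x^{\otimes4}\Big\|^2=\int_{x,x'}\ip{e_x}{e_{x'}}^4\leq\int(MM^*)^{\circ4}\leq\|gg^*\|_4^4\lesssim1.\]
The same holds for the vectors $f_b$, and so
\[\|J^{\circ2}\|_2^2=\Big\langle\int_xe_x^{\otimes4},\int_bf_b^{\otimes4}\Big\rangle\lesssim1.\]
Since $J^{\circ2}$ has rank at most $|I|^2$, it follows that
\[\|J^{\circ2}\|_{S_{4/3}}\leq|I|^{1/2}\|J^{\circ2}\|_2\lesssim\sigma^{-2}.\]

On the other hand, $\int g|J|\geq\ip MJ=\sum_{i\in I}\sigma_i^3\geq\mu/(8\sigma)$. By Cauchy--Schwarz,
\begin{align*}
\mu^2\sigma^{-2}\lesssim\ip g{J^{\circ2}}
&\leq\|g_\beta\|_2\|J^{\circ2}\|_2+\|g-g_\beta\|_{S_4}\|J^{\circ2}\|_{S_{4/3}}\\
&\lesssim n^{3\gamma/2}+\sigma^{-2}\|g-g_\beta\|_{S_4}.
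\end{align*}
Thus $\mu^2\lesssim n^{-\gamma/2}+\|g-g_\beta\|_{S_4}$, which is negligible because $\beta$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introreg}]
If the statement fails for some $\gamma$, there is a sequence of counterexamples with $n\to\infty$ and $\eta\to0$. Use the uniform probability measures, and let $g$ be $\rho^{-1}$ times the adjacency matrix. Then Theorem \ref{reg} applies. The kernel $L:=g_{\gamma/5}g_{\gamma/5}^*$ has rank at most $n^\gamma$ for large $n$, and $\|gg^*-L\|_2=\|g-g_{\gamma/5}\|_{S_4}^2$ is negligible. This is a contradiction.
\end{proof}

\section{Tame graphs}\label{sectame}
In this section and the next, fix $d\geq5$ and put $q:=n^{1/d}$. We need a class of graphs that is closed under passing to neighbourhoods.

\begin{defn}
A bipartite graph with classes $A,B$ is \emph{$\alpha$-tame} if
\begin{enumerate}[(a)]
\item for $0\leq j\leq d$, any $j$ distinct vertices of $A$ have $\lesssim q^{d-j}$ common neighbours; and
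\item for $0\leq j\leq\alpha$, any $j$ distinct vertices of $B$ have $\lesssim q^{\alpha-j}$ common neighbours.
\end{enumerate}
The cases $j=0$ mean that $|B|\lesssim q^d$ and $|A|\lesssim q^\alpha$. Give each vertex of $A$ mass $q^{-\alpha}$ and each vertex of $B$ mass $q^{-d}$, and let $g$ be $q$ times the adjacency matrix.

The \emph{link} of $b\in B$ is the graph induced on $N(b)$ and $B\setminus\{b\}$. It is $(\alpha-1)$-tame, and its measure on $N(b)$ is the measure on $A$ weighted by $g(\cdot,b)$.
\end{defn}

For the rest of this section, fix an $\alpha$-tame graph with $\alpha\geq4$. Put $\psi:=g^*g$. Then
\[\int_xg(x,b)\lesssim1,\qquad\psi(b,b)\lesssim q,\qquad\psi(b,b')\lesssim1\quad(b\neq b').\]
The same bounds hold with $A$ and $B$ exchanged. The diagonals of $A^2$ and $B^2$ have measure $\lesssim q^{-4}$, so Theorem \ref{reg} applies to $g$.

For $j\leq d$, define the normalised codegree
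\[W_j^+(x_1,\dots,x_j):=\int_b\prod_{i=1}^jg(x_i,b).\]
Let $W_j$ agree with $W_j^+$ on tuples with distinct entries and vanish elsewhere, and write $W:=W_d$. Then $0\leq W_j\lesssim1$. Tuples with exactly $j-k$ distinct entries have measure $\lesssim q^{-\alpha k}$ and satisfy $W_j^+\lesssim q^k$. Hence $\|W_j^+-W_j\|_2$ is negligible.

\begin{defn}
The \emph{complexity} $\cx(f)$ of $f:A^j\to\R$ is the least $R$ such that
\[f=\sum_{k=1}^Ru_k(x_1)V_k(x_2,\dots,x_j)\qquad\text{with }|u_k|,|V_k|\leq1.\]
\end{defn}

Complexity is submultiplicative and bounds the supremum norm. Integrating out variables other than $x_1$ multiplies it by $\lesssim1$.

Let $\Pi_\beta$ be the orthogonal projection of $L^2(A)$ onto the range of $g_\beta$, so that $\Pi_\beta g=g_\beta$. On functions of several variables, it acts in the first variable. The rows of $gg^*$ have $L^2$ norm $\lesssim1$. Each of the $\lesssim n^{4\beta}$ unit singular vectors $u=\sigma^{-2}gg^*u$ spanning the range of $g_\beta$ therefore satisfies $|u|\lesssim n^{2\beta}$. Consequently,
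\begin{equation}\label{cx}
\cx(\Pi_\beta f)\lesssim n^{6\beta}(1+\|f\|_\infty).
\end{equation}

\begin{lemma}\label{codeg}
Let $0<\beta'<\beta<1/(2d)$.
\begin{enumerate}[(i)]
\item For $2\leq j\leq d-1$, the norm $\|W_j-\Pi_\beta W_j\|_2$ is negligible.
\item The norm $\|\Pi_\beta W-\Pi_{\beta'}W\|_2$ is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
We may work with $W_j^+$. For any kernel $h$ on $A\times B$, separating the terms with $b=b'$ gives
\begin{equation}\label{split}
\int_{b,b'}|h^*h(b,b')|\,\psi(b,b')^{j-1}\lesssim\|h\|_{S_4}^2+q^{j-1-d}\|h\|_2^2.
\end{equation}
The left side bounds the squared $L^2$ norm of $\int_bh(x_1,b)\prod_{i=2}^jg(x_i,b)$. For (i), take $h=g-g_\beta$, for which $\|h\|_2^2\lesssim q$. For (ii), take $j=d$ and $h=g_\beta-g_{\beta'}$, for which $\|h\|_2^2\lesssim n^{2\beta}$. In both cases $\|h\|_{S_4}$ is negligible by Theorem \ref{reg}, and hence so is the right side.
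\end{proof}

The next lemma says that neighbourhoods inherit quasirandomness. It is the source of the threshold $d/2$. Write $\|f\|_{\square,b}$ for the box norm of the restriction of $f$ to the link of $b$.

\begin{lemma}\label{inherit}
Let $2\leq s<d/2$. If $f:A^s\to\R$ satisfies $\|f\|_{2^{s+1}}\lesssim1$ and $\|f\|_\square$ is negligible, then $\int_b\|f\|_{\square,b}$ is negligible.
\end{lemma}
\begin{proof}
Write the integrand in the definition of $\|f\|_\square^{2^s}$ as $D(x,x',y)=E(x,y)E(x',y)$. Here $x=x_1^0$, $x'=x_1^1$, the tuple $y$ lists the other $2s-2$ variables, and $E$ is a product of $2^{s-1}$ copies of $f$. By H\"older's inequality, $\|D\|_2,\|E\|_2\lesssim1$. As $2s\leq d-1$, Lemma \ref{codeg}(i) gives, for all small $\beta>0$,
\[\int_b\|f\|_{\square,b}^{2^s}=\ip{W_{2s}^+}D\approx\ip{\Pi_\beta W_{2s}}D.\]

The kernel $K(x,x'):=\int_yD(x,x',y)$ is pointwise nonnegative, since the integration over $x_s^0,x_s^1$ produces a square. So, if $|u|\leq1$,
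\[\Big\|\int_xu(x)E(x,\cdot)\Big\|_2^2=\int_{x,x'}u(x)u(x')K(x,x')\leq\int K=\|f\|_\square^{2^s}.\]
By Cauchy--Schwarz, $|\int u(x)V(x',y)D|\lesssim\|f\|_\square^{2^{s-1}}$ whenever $|u|,|V|\leq1$. Now (\ref{cx}) gives
\[|\ip{\Pi_\beta W_{2s}}D|\lesssim n^{6\beta}\|f\|_\square^{2^{s-1}},\]
which is negligible for sufficiently small $\beta$. H\"older's inequality in $b$ finishes the proof.
\end{proof}

Lemma \ref{codeg}(i) does not extend to $j=d$. We instead construct a model for $W$. It is important that the model has bounded moments of high order, which we do not know for $\Pi_\beta W$.

\begin{lemma}\label{model}
For each $\beta>0$ there is $\eta(\beta)>0$ with the following property. For every even $p\geq2$ and all sufficiently small $\gamma>0$, there is $X:A^d\to\R$ such that
\begin{enumerate}[(a)]
\item $\|X\|_\infty\lesssim n^{3\gamma}$ and $\|X\|_p\lesssim1$;
\item $\|X-\Pi_\beta X\|_2\lesssim n^{2\gamma-\eta(\beta)}$ for every $\beta>0$; and
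\item $\|X-\Pi_\beta W\|_2$ is negligible for every $0<\beta<1/(2d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $z\in A^{d-2}$, let $\Gamma_z(x,y):=W_d^+(x,y,z)$ if the entries of $z$ are distinct and differ from $x$ and $y$, and let $\Gamma_z(x,y):=0$ otherwise. This kernel is positive semidefinite. It equals $W(x,y,z)$ when $x\neq y$, and is $\lesssim q$ when $x=y$. Thus its rows have $L^2$ norm $\lesssim1$. Viewing $\Gamma$ as a function on $A^d$, we also see that $\|\Gamma-W\|_2$ is negligible.

Take a spectral decomposition $\Gamma_z=\sum_i\lambda_i\,w_i\otimes w_i$, and set
\[X(x,y,z)=X_z(x,y):=\sum_{\lambda_i>n^{-\gamma}}\lambda_iw_i(x)w_i(y).\]

(a) The sum has $\lesssim n^{2\gamma}$ terms. In each, $|\lambda_iw_i|=|\Gamma_zw_i|\lesssim1$, and so $|w_i|\lesssim n^\gamma$. This bounds $\|X\|_\infty$. Both $\Gamma_z-X_z$ and $X_z^{\circ(p-1)}$ are positive semidefinite, so their inner product is nonnegative. Therefore
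\[\|X_z\|_p^p\leq\ip{\Gamma_z}{X_z^{\circ(p-1)}}\lesssim\|X_z\|_p^{p-1}+q^{1-\alpha}n^{3\gamma p}.\]
For small $\gamma$, this gives $\|X_z\|_p\lesssim1$ uniformly in $z$.

(b) Suppose that $z$ has distinct entries. Let $D_z(b):=\prod_jg(z_j,b)$ and $h:=g-g_\beta$. For each term in $X_z$, we have $|g^*w_i|\lesssim n^\gamma$. Away from the entries of $z$, the function $\lambda_iw_i$ agrees with the image of $D_z\cdot g^*w_i$ under the operator $g$. At those entries the difference is $\lesssim n^\gamma q$, so it has $L^2$ norm $\lesssim n^\gamma q^{1-\alpha/2}\leq n^\gamma/q$. Hence
\[\|(1-\Pi_\beta)\lambda_iw_i\|_2^2\lesssim n^{2\gamma}\Big(q^{-2}+\int_{b,b'}|h^*h(b,b')|D_z(b)D_z(b')\Big).\]
Sum over $i$ and integrate over $z$. Since $\int_zD_z(b)D_z(b')=\psi(b,b')^{d-2}$, the case $j=d-1$ of (\ref{split}) gives
\[\|X-\Pi_\beta X\|_2^2\lesssim n^{4\gamma}\big(\|h\|_{S_4}^2+q^{-1}\big).\]
The bracket is negligible, and does not depend on $p$ or $\gamma$.

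(c) Let $\beta_0:=1/(4d)$ and $\beta_1:=\gamma/4$. Assume that $\gamma<\beta_0$ and $2\gamma<\eta(\beta_0)$, and put $Y:=\Pi_{\beta_1}W$. By (b) and Lemma \ref{codeg}(ii),
\[\|X\|_2^2=\ip X\Gamma\approx\ip XW\approx\ip{\Pi_{\beta_0}X}W=\ip X{\Pi_{\beta_0}W}\approx\ip XY.\]
The kernel $\Gamma_z-X_z$ has operator norm at most $n^{-\gamma}$, while $Y(\cdot,\cdot,z)$ has rank $\lesssim n^\gamma$. Hence $|\ip{\Gamma-X}Y|\lesssim n^{-\gamma/2}\|Y\|_2$, and
\[\ip XY\approx\ip WY=\|Y\|_2^2.\]
Together these show that $\|X-Y\|_2$ is negligible. Lemma \ref{codeg}(ii) now gives (c).
\end{proof}

We can now prove the counting lemma. Call $T\subseteq[d]$ \emph{small} if $1\in T$ and $|T|<d/2$.

\begin{prop}\label{count}
Let $X$ be given by Lemma \ref{model} with $p\geq2^d$. Then
\[\int_{A^d}(W-X)\,V(x_2,\dots,x_d)\prod_{T\text{ small}}f_T(x_T)\]
is negligible, uniformly over all functions with $|V|,|f_T|\leq1$.
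\end{prop}
\begin{proof}
Let $\KK$ be a nonempty family of small sets that is closed under taking subsets containing $1$. We prove the statement with the product restricted to $\KK$, by induction on $|\KK|$.

Suppose that $\KK=\{\{1\}\}$, and fix $0<\beta<1/(2d)$. By Lemma \ref{model}(c), we may replace $W-X$ by $(1-\Pi_\beta)W_d^+$. Integrating over $x_1$ first bounds the resulting integral by
\[\int_b\big|(g-g_\beta)^*f_{\{1\}}(b)\big|\Big(\int_xg(x,b)\Big)^{d-1}\lesssim n^{-\beta}.\]

Otherwise, choose a maximal $T\in\KK$, so that $s:=|T|\geq2$. Let
\[F:=V\prod_{T'\in\KK\setminus\{T\}}f_{T'},\qquad\Psi(x_T):=\int_{x_{[d]\setminus T}}(W-X)F.\]
Then $\|\Psi\|_p\lesssim1$, and it suffices to show that $\|\Psi\|_2$ is negligible.

We first show that $\|\Psi\|_\square$ is negligible. By the induction hypothesis, there is $\eta>0$ such that $\Psi$ has correlation at most $n^{-\eta}$ with any product of $[-1,1]$-valued functions each omitting a variable of $T$. Indeed, these functions can be absorbed into the factors of $F$. In the integral defining $\|\Psi\|_\square^{2^s}$, truncate every factor with $\omega\neq0$ to $[-n^\theta,n^\theta]$. Truncation changes $\Psi$ by at most $n^{-\theta}\Psi^2$, so by H\"older's inequality the integral changes by $\lesssim n^{-\theta}$. For fixed $x^1$, each truncated factor omits a variable of $x^0$. Thus
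\[\|\Psi\|_\square^{2^s}\lesssim n^{-\theta}+n^{2^s\theta-\eta},\]
which is negligible for small $\theta>0$.

By Lemma \ref{model}(c), for all small $\beta>0$,
\[\|\Psi\|_2^2=\int(W-X)\Psi F\approx\int W_d^+\Psi F-\int(\Pi_\beta W)\Psi F.\]
No factor of $F$ involves all the variables of $T$. Expand $W_d^+$ as an integral over $b$, fix the variables outside $T$, and apply (\ref{gcs}) in the link of $b$. This bounds the first term by $\lesssim\int_b\|\Psi\|_{\square,b}$, which is negligible by Lemma \ref{inherit}. By (\ref{cx}) and (\ref{gcs}), the second term is $\lesssim n^{6\beta}\|\Psi\|_\square$ in absolute value. This is negligible for sufficiently small $\beta$.
\end{proof}

\section{The power saving}\label{secmain}
Call a $d$-graph \emph{separated} if any two of its edges share fewer than $d/2$ vertices. We place the vertices of a separated $d$-graph inside one neighbourhood $N(b)$, and find a second common neighbour for one edge at a time. The first lemma shows that the constraints imposed by the other edges have low complexity.

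\begin{lemma}\label{simple}
Consider an $\alpha$-tame graph with $\alpha\geq4$. Let $\HH$ be a separated $d$-graph on $[m]$ containing the edge $S=[d]$, and let
\[F(x_1,\dots,x_d):=\int_{x_{d+1},\dots,x_m}\ \prod_{S'\in\HH\setminus\{S\}}W(x_{S'}).\]
For every $\kappa>0$, there is $\Phi$ with $\cx(\Phi)\leq n^\kappa$ such that $\|F-\Phi\|_2$ is negligible.
\end{lemma}
\begin{proof}
Let $S_1,\dots,S_k$ be the edges other than $S$ that contain $1$, and list each tuple $x_{S_i}$ with $x_1$ first. If $k=0$, take $\Phi=F$. Otherwise, fix an even $p\geq\max(2^d,3k)$. Choose positive numbers $\beta_k,\beta_{k-1},\dots,\beta_1,\gamma$, in this order, each sufficiently small in terms of $\kappa$, $p$, and the earlier choices. Let $X$ be given by Lemma \ref{model}.

Obtain $F'$ from $F$ by replacing each $W(x_{S_i})$ with $X(x_{S_i})$, and put $\Delta:=F-F'$. By H\"older's inequality, $\|\Delta\|_{p/k}\lesssim1$. Telescoping gives
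\[\|\Delta\|_2^2=\sum_{i=1}^k\int_{A^m}(W-X)(x_{S_i})\,\Delta(x_S)\prod_{j<i}X(x_{S_j})\prod_{j>i}W(x_{S_j})\prod_{S'\in\HH,\ 1\notin S'}W(x_{S'}).\]
In the $i$th term, truncate $\Delta$ and the factors $X(x_{S_j})$ with $j<i$ to $[-n^\theta,n^\theta]$. Since $p\geq3k$, this costs $\lesssim n^{-\theta}$, as in the preceding proof. Now fix the variables outside $S_i$. Every other edge either omits $1$, or meets $S_i$ in a set that contains $1$ and has size less than $d/2$. Proposition \ref{count} therefore bounds the truncated term by $n^{k\theta}$ times a negligible quantity independent of $\theta$. Taking $\theta$ small shows that $\|\Delta\|_2$ is negligible.

Obtain $\Phi$ from $F'$ by replacing $X(x_{S_i})$ with $(\Pi_{\beta_i}X)(x_{S_i})$ for $i=1,\dots,k$ in turn. By (\ref{cx}) and Lemma \ref{model}(a),(b), the $i$th replacement incurs an $L^2$ error
\[\lesssim n^{2\gamma-\eta(\beta_i)}\cdot n^{3k\gamma+6(\beta_1+\dots+\beta_{i-1})}.\]
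This is negligible by the order of our choices. Finally, $\cx(\Phi)\lesssim n^{3k\gamma+6(\beta_1+\dots+\beta_k)}$, so $\cx(\Phi)\leq n^\kappa$ for large $n$.
\end{proof}

The next lemma produces the second common neighbour. A direct second moment argument fails here, because the diagonal terms $b=b'$ can exceed the main term. The regularity lemma lets us shrink the diagonal while barely changing the other terms. For $x\in A^d$, write $G_b(x):=\prod_{i=1}^dg(x_i,b)$.

\begin{lemma}\label{dup}
For an $\alpha$-tame graph with $\alpha\geq4$, there is $\kappa>0$ such that the following holds. For $b\in B$, let $F_b,\Phi_b$ be functions on $N(b)^d$ with $0\leq F_b\lesssim1$ and $\cx(\Phi_b)\leq n^\kappa$. Suppose that $\int_{b,x}G_b(F_b-\Phi_b)^2$ is negligible and that $\int_{b,x}G_bF_b\gtrsim1$. Then
\[\int_{b\neq b'}\int_x^*G_bG_{b'}F_b\gtrsim1,\]
where $\int^*$ is restricted to tuples with distinct entries.
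\end{lemma}
\begin{proof}
For families $F=(F_b)$ and $F'=(F'_b)$, put
\[\mathcal B(F,F'):=\int_{b\neq b'}\int_x^*G_bG_{b'}F_bF'_{b'},\qquad\|F\|^2:=\int_{b,x}G_bF_b^2.\]
Since $W\lesssim1$, Cauchy--Schwarz gives $|\mathcal B(F,F')|\lesssim\|F\|\|F'\|$. Hence
\[\mathcal B(F,1)\gtrsim\mathcal B(F,F)\approx\mathcal B(\Phi,\Phi),\]
and it suffices to show that $\mathcal B(\Phi,\Phi)\gtrsim1$.

Write $x=(x_1,x')$ and $\Phi_b(x)=\sum_{k=1}^Ru_k(x_1,b)V_k(x',b)$, where $R\leq n^\kappa$ and $|u_k|,|V_k|\leq1$. Let $M_k(x,b):=u_k(x,b)g(x,b)$, and let $\widetilde M_k:=(M_k)_\beta$ with $\beta:=1/(4d)$. By Theorem \ref{reg}, there is $\eta>0$, independent of $\kappa$, such that $\|M_k-\widetilde M_k\|_{S_4}\leq n^{-\eta}$ for all $k$. Define
\begin{align*}
\Xi_{kl}(b,b')&:=\int_{x'}V_k(x',b)V_l(x',b')\prod_{i=2}^dg(x_i,b)g(x_i,b'),\\
\Psi(x)&:=\sum_k\int_b\widetilde M_k(x_1,b)V_k(x',b)\prod_{i=2}^dg(x_i,b).
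\end{align*}
Note that $|\Xi_{kl}|\leq\psi^{\circ(d-1)}$. For sufficiently small $\kappa$, we claim that
\[\mathcal B(\Phi,\Phi)\approx\sum_{k,l}\int_{b\neq b'}(M_k^*M_l)\,\Xi_{kl}\approx\sum_{k,l}\int_{b\neq b'}(\widetilde M_k^*\widetilde M_l)\,\Xi_{kl}\approx\|\Psi\|_2^2.\]
The first step restores the tuples with repeated entries, at a cost $\lesssim R^2q^{2-\alpha}$. The second costs $\lesssim R^2n^{-\eta}$, because $\|M_k^*M_l-\widetilde M_k^*\widetilde M_l\|_2\lesssim n^{-\eta}$ and $|\Xi_{kl}|\lesssim1$ off the diagonal. The third adds the terms with $b=b'$, whose total is
\[\lesssim q^{-d}q^{d-1}\sum_{k,l}\|\widetilde M_k\|_2\|\widetilde M_l\|_2\lesssim R^2q^{-1/2}.\]
This proves the claim.

Finally, $M_k-\widetilde M_k$ has operator norm at most $n^{-\beta}$. So $\int\Psi$ differs from $\int_{b,x}G_b\Phi_b$ by $\lesssim Rn^{-\beta}$. For small $\kappa$, it follows that $\int\Psi\approx\int_{b,x}G_bF_b\gtrsim1$, and hence $\|\Psi\|_2\gtrsim1$.
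\end{proof}

Let $W^b$ denote the function $W$ of the link of $b$. Thus $W^b(x)=\int_{b'\neq b}G_{b'}(x)$ on tuples in $N(b)^d$ with distinct entries.

\begin{theorem}\label{many}
Consider an $\alpha$-tame graph with $\alpha\geq5$ and $\int g\gtrsim1$. For every separated $d$-graph $\HH$ on $[m]$,
\[\Lambda(\HH):=\int_b\int_{x\in A^m}\prod_{i=1}^mg(x_i,b)\prod_{S\in\HH}W^b(x_S)\gtrsim1.\]
\end{theorem}
\begin{proof}
We use induction on the number of edges. If there are none, H\"older's inequality gives $\Lambda(\HH)\gtrsim(\int g)^m\gtrsim1$.

Otherwise, relabel so that $S=[d]$ is an edge. Let $F_b$ be the function of Lemma \ref{simple} in the link of $b$, which is $(\alpha-1)$-tame. Then $0\leq F_b\lesssim1$, and
\[\int_{b,x}G_bF_b=\Lambda(\HH\setminus\{S\})\gtrsim1,\qquad\int_{b\neq b'}\int_x^*G_bG_{b'}F_b=\Lambda(\HH).\]
Let $\kappa$ be given by Lemma \ref{dup}. For each $n$, choose the $b$ for which $F_b$ is furthest in $L^2$ from the functions of complexity at most $n^\kappa$. Lemma \ref{simple}, applied to this sequence of links, shows that these distances are negligible uniformly in $b$. Lemma \ref{dup} now gives $\Lambda(\HH)\gtrsim1$.
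\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose that the theorem fails for $H$. Then there is a sequence of $H$-free, $K_{d,t}$-free graphs with $n\to\infty$ vertices, $t=n^{o(1)}$, and $\gtrsim n^{2-1/d}$ edges. Pass to a nonempty bipartite subgraph of minimum degree $\gtrsim q^{d-1}$.

This graph is $d$-tame. Indeed, any $d$ vertices in the same class have fewer than $t$ common neighbours. If $U$ is a set of $j<d$ vertices in one class, with common neighbourhood $N(U)$, then counting the edges leaving $N(U)$ gives
\[|N(U)|\,q^{d-1}\lesssim\sum_{y\notin U}|N(U\cup\{y\})|,\]
where $y$ ranges over the same class. Downward induction on $j$ gives $|N(U)|\lesssim q^{d-j}$. If the subgraph is obtained by repeatedly deleting vertices of degree less than a small constant times the original average degree, it retains a constant proportion of the edges. So we may also assume that $\int g\gtrsim1$.

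In any $\alpha$-tame graph with $\alpha\geq5$ and $\int g\gtrsim1$, we have
\[\int_{b\neq b'}\psi(b,b')\approx\int_x\Big(\int_bg(x,b)\Big)^2\gtrsim1,\]
so some link again satisfies $\int g\gtrsim1$. Passing to links $d-5$ times, we reach a $5$-tame graph on $A,B$ with $\int g\gtrsim1$. There are $d-5$ vertices outside $B$ that are joined to all of $A$.

Identify $P$ with $[m]$. By adding isolated vertices, we may assume that $m\geq d$. The neighbourhoods of the vertices of degree $d$ in $Q$ are distinct and form a separated $d$-graph $\HH$. Weight the measure on $B\times A^m$ by $\prod_ig(x_i,b)$. By Theorem \ref{many} and the bound $W^b\lesssim1$, the tuples $(b,x)$ with $W^b(x_S)>0$ for all $S\in\HH$ have measure $\gtrsim1$. Each of the following events has negligible measure.
\begin{enumerate}[(a)]
\item Two of the $x_i$ coincide. This has measure $\lesssim q^{-4}$.
\item Some $b'\in B\setminus\{b\}$ is joined to $d+1$ of the $x_i$. Each such $b'$ is joined to a set of measure $\lesssim1/q$ in the link of $b$, so this has measure $\lesssim|B|q^{-d-1}\lesssim1/q$.
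\item Some $d-1$ of the $x_i$ have at most $|Q|$ common neighbours in $B$. On such tuples $W_{d-1}^+\leq|Q|/q$, so this has measure $\lesssim1/q$.
\end{enumerate}
Choose one of our tuples $(b,x)$ outside these events, and map $i\in P$ to $x_i$.

Map the vertices of $Q$ of degree greater than $d$ to distinct vertices among $b$ and the $d-5$ vertices above. For each $S\in\HH$, map the corresponding vertex of $Q$ to a common neighbour of $x_S$ in $B\setminus\{b\}$. These images are distinct because (b) fails. The remaining vertices of $Q$ have degree at most $d-1$, and can be embedded greedily because (c) fails. This gives a copy of $H$, a contradiction.
\end{proof}

\section{The scope of the regularity lemma}\label{secscope}
Theorem \ref{reg} needs much less than tameness. In particular, it applies to the graphs of Theorem \ref{jp} when $d\geq4$.

Say that a set system has \emph{shatter function $O(m^d)$} if it has at most $Cm^d$ traces on every $m$-element set, for a fixed $C$ and all $m\geq1$. This holds when the VC-dimension is at most $d$. We use Haussler's packing lemma \cite{Haussler} in the form of \cite[Lemma 5.14]{Matousek}: in such a system on a set $U$, a subfamily whose pairwise symmetric differences exceed $\delta|U|$ has $O_{C,d}(\delta^{-d})$ members, for $0<\delta\leq1$.

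\begin{prop}
Fix integers $d\geq4$ and $u\geq1$. Consider a $K_{u,u}$-free bipartite graph with $|A|=|B|=n$ such that $\{N(b):b\in B\}$ has shatter function $O(m^d)$. With the uniform probability measures, $n^{1/d}$ times its adjacency matrix satisfies the hypotheses of Theorem \ref{reg}.
\end{prop}
\begin{proof}
Let $U\subseteq A$ and $r\geq2u$. Among the traces $N(b)\cap U$ of size at least $r$, choose a maximal family with pairwise symmetric differences greater than $r/(2u)$. It has $O((|U|/r)^d)$ members. If $u$ vertices had traces within $r/(2u)$ of the same member, they would have at least $r/2\geq u$ common neighbours. So only $O((|U|/r)^d)$ vertices have at least $r$ neighbours in $U$. Summing dyadically,
\[\sum_b|N(b)\cap U|^d\lesssim|U|^d+n.\]
Applying this $d$ times gives $\sum_{b_1,\dots,b_d}|N(b_1)\cap\dots\cap N(b_d)|^d\lesssim n^d$. Thus $K_{d,d}$ has homomorphism density $\lesssim1$ in the normalised kernel. By Jensen's inequality, so do $K_{2,4}$ and $K_{4,2}$.
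\end{proof}

\begin{prop}
Theorem \ref{reg} is false if the $L^4$ norms in its hypothesis are replaced by $L^3$ norms.
\end{prop}
\begin{proof}
Let $q$ be an odd prime, $\chi$ the quadratic character of $\mathbb F_q$, and $n:=q^3$. Let $A=B$ be the space of binary quadratic forms over $\mathbb F_q$, with the uniform probability measure. Let $\ell$ range over representatives of the $q+1$ nonzero linear forms up to scaling. Put $M(x,b):=q\chi(\lambda)$ if $x-b=\lambda\ell^2$ with $\lambda\neq0$, and $M(x,b):=0$ otherwise. Let $g:=|M|$.

The common neighbours of two distinct vertices lie in a plane section of a quadratic cone containing no plane, so there are at most $2q$ of them. Hence $gg^*=g^*g$ is at most $2$ off the diagonal and at most $q$ on it. Therefore $\|gg^*\|_3^3\leq9$.

The singular values of $M$ are indexed by the linear functionals $\xi$ on $A$. By the evaluation of Gauss sums, they equal
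\[q^{-3/2}\Big|\sum_\ell\chi\big(\xi(\ell^2)\big)\Big|.\]
For $q^2-1$ choices of $\xi$, the quadratic form $\ell\mapsto\xi(\ell^2)$ has rank one, and the sum is then $\pm q$. So $M$ has at least $q^2-1$ singular values equal to $q^{-1/2}=n^{-1/6}$. For $\gamma<1/6$, this gives $\|M-M_\gamma\|_{S_4}^4\geq1-q^{-2}$.
\end{proof}

\end{document}
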